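\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OL}{\mathcal{OL}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\varphi}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Nuclear $C^*$-algebras are $\OL_\infty$ spaces]
{A short proof that nuclear $C^*$-algebras are $\OL_\infty$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L07 and 46L05; Secondary 47L25}

\begin{abstract}
Junge, Ozawa and Ruan proved that every nuclear $C^*$-algebra is an
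$\OL_{\infty,\la}$ space for all $\la>6$. Junge, Nielsen, Ruan and Xu
lowered the constant to $3$. We give a short elementary proof which works
for all $\la>5/3$, and so confirms the conjecture that the constant can be
taken to be $2$. The proof consists of compressing by a finite-rank
projection in the second dual and correcting one corner of a map.
We also give a short proof that unital rigid $\OL_{\infty,1^+}$
$C^*$-algebras are inner quasi-diagonal.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the theorem of Junge,
Ozawa and Ruan \cite{JOR} that a nuclear $C^*$-algebra is the union of a
directed family of subspaces which are uniformly completely isomorphic to
finite-dimensional $C^*$-algebras.

The relevant notion was introduced by Effros and Ruan \cite{ER}, on the
model of the $\mathcal L_\infty$ spaces of Lindenstrauss and
Pe{\l}czy\'nski \cite{LP}. An operator space $V$ is an
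$\OL_{\infty,\la}$ \emph{space} if each finite-dimensional subspace of $V$
lies in the range of an injective linear map $\p:\B\to V$, where $\B$ is a
finite-dimensional $C^*$-algebra and
\[
\|\p\|_{cb}\,\|\p^{-1}:\p(\B)\to\B\|_{cb}<\la .
\]
The infimum of such $\la$ is denoted by $\OL_\infty(V)$.
As in \cite{JOR}, we use nuclearity in the form of an approximation
property: a $C^*$-algebra $\A$ is nuclear exactly when there are nets of
complete contractions
\begin{equation}\label{F.nuc}
\al_\ga:\A\to M_{n(\ga)},\qquad \be_\ga:M_{n(\ga)}\to\A
\end{equation}
with $\|\be_\ga\al_\ga(a)-a\|\to0$ for all $a\in\A$
(see \cite{CE}, \cite{Ki1} and \cite{Sm2}).

Pisier \cite[Theorem 2.9]{PiOH} showed that $\A$ is still nuclear if the
maps in \eqref{F.nuc} only satisfy
$\sup_\ga\|\al_\ga\|_{cb}\|\be_\ga\|_{cb}<\infty$. Extending the maps
$\p^{-1}$ to $\A$ by injectivity, one concludes that
$\OL_\infty(\A)<\infty$ implies nuclearity \cite[Proposition 4.9]{ER}.
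In the other direction, Kirchberg's work \cite{Ki2} gives
$\OL_\infty(\A)\le256$ for separable nuclear $\A$ not of type I.
The bound $\OL_\infty(\A)\le6$ for all nuclear $\A$ is
\cite[Theorem 1.2]{JOR}. Junge, Nielsen, Ruan and Xu \cite{JNRX} obtained
the bound $3$ in their work on $\mathcal{COL}_p$ spaces (we quote this
from \cite[\S6]{JOR} and \cite[\S1]{Eck}). The bound $2$ is
\cite[Conjecture 6.4]{JOR}. We prove the following, with no assumption of
separability or of a unit.

\begin{theorem}\label{T.main}
Let $\A$ be a nuclear $C^*$-algebra, $E\subseteq\A$ a finite-dimensional
subspace and $\la>5/3$. Then there are a finite-dimensional $C^*$-algebra
$\B$, a completely positive contraction $r:\A\to\B$ and a linear map
$\p:\B\to\A$ such that
\[
r\p=\id_\B,\qquad E\subseteq\p(\B),\qquad \|\p\|_{cb}<\la .
\]
In particular, $\A$ is an $\OL_{\infty,\la}$ space for every $\la>5/3$.
\end{theorem}

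Together with the known converse, this shows that nuclearity is equivalent
to being an $\OL_{\infty,\la}$ space for some, or for every, $\la>5/3$.

Let us explain where the simplification comes from. The proof in
\cite{JOR} starts from a factorization $\be\al$ of the inclusion of $E$
through $M_n$, and replaces $\be$ by
\begin{equation}\label{F.old}
\be+j(\id-\al\be),
\end{equation}
where $j$ is an auxiliary embedding of $M_n$ into $\A^{**}$. Corrections
of this form go back to Banach space theory (see \cite{LR}), and we use one
too. To invert \eqref{F.old}, the authors of \cite{JOR} make the range of
$j$ almost independent of that of $\be$. This takes a copy of
$\B(\ell_2)$ in $\A^{**}$, Rademacher functions and a lemma of Oikhberg,
and subhomogeneous algebras need a separate argument. The return to $\A$
then uses the local reflexivity of both $\A$ and $\A^*$.

We arrange instead that $\al$ is a compression $r(a)=pap$ onto a
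finite-dimensional corner $\B=p\A^{**}p$, and we let $j$ be the inclusion
of that same corner. Then \eqref{F.old} becomes
\begin{equation}\label{F.new}
\theta(x)=\be(x)+x-p\be(x)p ,
\end{equation}
and the inverse needs no estimate, since $p\theta(x)p=x$. The formula is
also explicit enough to be moved into $\A$ by Kaplansky's density theorem
and convexity. None of the tools listed in the previous paragraph is
needed. The triangle inequality gives the constant $3$, and a quadratic
identity gives $5/3$.

Finite-rank compressions in irreducible representations have been used in
nuclear approximation before, notably by Blackadar and Kirchberg
\cite{BK2} and by Kishimoto and Sakai \cite[Lemma 3.4]{KS}. The passage
from $\A^{**}$ to $\A$ by density and convexity is a method of Choi and
Effros \cite{CE}. What we add is the choice of $\al$ and $j$ leading to
\eqref{F.new}, and the estimate of its norm.

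We construct the compression in \S2 and prove Theorem \ref{T.main} in
\S3. In \S4, which is not needed for Theorem \ref{T.main}, we use
projections of the same kind to shorten the proof of the other principal
result of \cite{JOR}, on rigid $\OL_{\infty,1^+}$ structure.
We comment on the constant in \S5.

\section{Finite-rank compressions in the second dual}

For a linear map $u$ we write $u_n=\id_{M_n}\otimes u$. We need two
standard facts about a bounded linear map $u:X\to M_n$ on an operator
space $X$. Smith's lemma \cite[Theorem 2.10]{Sm1} says that
$\|u\|_{cb}=\|u_n\|$. The Arveson--Wittstock theorem
\cite[Theorem 8.2]{Pa} says that $u$ extends, with the same completely
bounded norm, to any operator space containing $X$.

Choose one representation $\pi_s:\A\to\B(H_s)$ from each equivalence class
of irreducible representations of $\A$. Their direct sum, acting on
$H=\oplus_sH_s$, is faithful. Its normal extension identifies $z\A^{**}$
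with $\prod_s\B(H_s)$ for a central projection $z\in\A^{**}$
(see \cite[\S4.3]{Pe}). By a \emph{finite-rank projection} in $\A^{**}$ we
mean a projection $p\le z$ which has finite rank on $H$. These projections
increase to $z$. For each of them, $p\A^{**}p$ is a finite-dimensional
$C^*$-algebra, and
\[
r_p:\A\to p\A^{**}p,\qquad r_p(a)=pap,
\]
is a completely positive contraction.

We first record the usual small perturbation argument
(cf.\ \cite[Lemma 2.13.2]{Pibook}).

\begin{lemma}\label{L.pert}
Let $E\subseteq\A$ be finite-dimensional, and let $T_\ga:E\to\A$ be linear
maps with $\|T_\ga(a)-a\|\to0$ for all $a\in E$. Then for large $\ga$
there are linear maps $S_\ga:\A\to\A$ such that $S_\ga T_\ga(a)=a$ for all
$a\in E$ and $\|S_\ga-\id_\A\|_{cb}\to0$.
\end{lemma}

\begin{proof}
Take a basis $(a_i)$ of $E$ and biorthogonal functionals $f_i\in\A^*$.
Put $D_\ga(a)=\sum_if_i(a)(T_\ga(a_i)-a_i)$. Then $\id_\A+D_\ga$ extends
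$T_\ga$, and
$\|D_\ga\|_{cb}\le\sum_i\|f_i\|\,\|T_\ga(a_i)-a_i\|\to0$.
Let $S_\ga=(\id_\A+D_\ga)^{-1}$, given by the Neumann series.
\end{proof}

The next lemma is the only place where nuclearity enters the proof of
Theorem \ref{T.main}.

\begin{lemma}\label{L.comp}
Let $\A$ be nuclear, $E\subseteq\A$ finite-dimensional and $\mu>1$. Then
there are a finite-rank projection $p\in\A^{**}$ and a linear map
$\be:p\A^{**}p\to\A$ such that $\|\be\|_{cb}\le\mu$ and $\be(pap)=a$ for
all $a\in E$.
\end{lemma}

\begin{proof}
By \eqref{F.nuc} and Lemma \ref{L.pert}, there are a complete contraction
$\al:E\to M_n$ and a map $\be':M_n\to\A$ such that
$\|\be'\|_{cb}\le\sqrt\mu$ and $\be'\al(a)=a$ for $a\in E$.

Since $\A$ acts faithfully on $H$, we have $\|(r_p)_n(a)\|\to\|a\|$ for
each $a\in M_n(E)$ as $p$ increases to $z$. These functions of $a$ are
$1$-Lipschitz, so the convergence is uniform on the compact unit sphere of
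$M_n(E)$. Hence we may fix $p$ with
\[
\|a\|\le\sqrt\mu\,\|(r_p)_n(a)\|\qquad(a\in M_n(E)).
\]
The map $u:r_p(E)\to M_n$ given by $u(pap)=\al(a)$ is then well defined,
and $\|u\|_{cb}=\|u_n\|\le\sqrt\mu$ by Smith's lemma. Extend it to
$\tilde u:p\A^{**}p\to M_n$ with the same completely bounded norm, and put
$\be=\be'\tilde u$.
\end{proof}

\section{$\OL_{\infty,\la}$ structure of nuclear $C^*$-algebras}

The following estimate is obvious with $3$ in place of $5/3$. A reader who
only wants the bounds of \cite{JOR} and \cite{JNRX} may skip its proof.

\begin{lemma}\label{L.norm}
If $e,y,w$ are elements of a $C^*$-algebra and $0\le e\le1$, then
\[
\|y+e(w-y)e\|\le\tfrac53\max\{\|y\|,\|w\|\}.
\]
\end{lemma}

\begin{proof}
In the unitization, put $g=\sqrt{1/6}\,(1+e)$ and $h=\sqrt{3/2}\,(1-e)$.
Then $gyh+hyg=y-eye$, so
\[
y+e(w-y)e=
\begin{bmatrix}g&h&e\end{bmatrix}
\begin{bmatrix}y&0&0\\0&y&0\\0&0&w\end{bmatrix}
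\begin{bmatrix}h\\g\\e\end{bmatrix}.
\]
The row and the column have norm at most $\sqrt{5/3}$, because
\[
g^2+h^2+e^2=\tfrac53-\tfrac83\,e(1-e)\le\tfrac53 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
We may assume $E\ne\{0\}$. Choose $\mu>1$ with $\frac53\mu<\la$, take $p$
and $\be$ from Lemma \ref{L.comp}, and put $\B=p\A^{**}p$ and $r=r_p$.
The map $\theta:\B\to\A^{**}$ defined by \eqref{F.new} satisfies
\begin{equation}\label{F.two}
\theta(r(a))=a\quad(a\in E),\qquad p\theta(x)p=x\quad(x\in\B).
\end{equation}

We approximate $\theta$ by maps into $\A$. Let $(e^k_{ij})$ be matrix
units for $\B\cong\oplus_kM_{n(k)}$, and let $N=\sum_kn(k)$. For $x\in\B$,
write $\hat x\in M_N$ for the corresponding block diagonal scalar matrix.
The row $v=(e^k_{i1})_{k,i}\in M_{1,N}(\A^{**})$ satisfies
\[
vv^*=p,\qquad v\hat xv^*=x\quad(x\in\B).
\]
By Kaplansky's density theorem for $M_N(\A)\subseteq M_N(\A^{**})$, there
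is a net of contractive rows $v_\ga\in M_{1,N}(\A)$ converging
$*$-strongly to $v$ in the universal representation. Put
$e_\ga=v_\ga v_\ga^*$, and define $\theta_\ga:\B\to\A$ by
\[
\theta_\ga(x)=\be(x)+e_\ga\bigl(v_\ga\hat xv_\ga^*-\be(x)\bigr)e_\ga .
\]
The map $x\mapsto v_\ga\hat xv_\ga^*$ is completely contractive. So
Lemma \ref{L.norm}, applied in each $M_m(\A)$ with $e=1_m\otimes e_\ga$,
gives $\|\theta_\ga\|_{cb}\le\frac53\mu$.

Multiplication is strongly continuous on bounded sets, so
$\theta_\ga(x)\to\theta(x)$ strongly, and hence weak$^*$, in $\A^{**}$.
Let $a_1,\dots,a_d$ be a basis of $E$ and $x_1,\dots,x_l$ a basis of $\B$.
By \eqref{F.two},
\[
\bigl((\theta_\ga r(a_i))_i,\,(r\theta_\ga(x_j))_j\bigr)
\longrightarrow\bigl((a_i)_i,\,(x_j)_j\bigr)
\]
weakly in the Banach space $\A^d\oplus\B^l$. A convex set has the same
weak and norm closures. Hence there is a sequence $(\sigma_t)$ of convex
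combinations of the $\theta_\ga$ such that, in norm,
\[
\sigma_tr(a)\to a\quad(a\in E),\qquad r\sigma_t(x)\to x\quad(x\in\B).
\]
We still have $\|\sigma_t\|_{cb}\le\frac53\mu$.

Finally, apply Lemma \ref{L.pert} to the maps $\sigma_tr|_E$, and put
$\p_t=S_t\sigma_t$. Then $E\subseteq\p_t(\B)$ and
$\|\p_t-\sigma_t\|_{cb}\to0$. Since $\B$ is finite-dimensional,
$\|r\p_t-\id_\B\|_{cb}\to0$. For large $t$ the map
\[
\p=\p_t(r\p_t)^{-1}
\]
is therefore defined and satisfies $\|\p\|_{cb}<\la$. It has the same range
as $\p_t$, and $r\p=\id_\B$. In particular, $\p^{-1}=r|_{\p(\B)}$ is
completely contractive.
\end{proof}

\section{Rigid structure and inner quasi-diagonality}

A $C^*$-algebra $\A$ is a \emph{rigid rectangular} $\OL_{\infty,1^+}$
\emph{space} if each finite subset of $\A$ lies arbitrarily close to the
range of a complete isometry
\[
\p:\T=\oplus_{k=1}^lM_{m(k),n(k)}\to\A .
\]
It is a \emph{rigid} $\OL_{\infty,1^+}$ \emph{space} if $\T$ can always be
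taken to be a $C^*$-algebra. It is a \emph{strong NF algebra} if, in
addition, $\p$ can be taken to be a complete order embedding. This is the
definition used in \cite{JOR}; for separable algebras it agrees with the
original one by \cite[Theorem 6.1.1]{BK1}.

The algebra $\A$ is \emph{inner quasi-diagonal} if, given
$a_1,\dots,a_d\in\A$ and $\e>0$, one can find a representation $\rho$ and
a finite-rank projection $p\in\rho(\A)''$ with $\|[p,\rho(a_i)]\|<\e$ and
$\|p\rho(a_i)p\|>\|a_i\|-\e$ for all $i$. Blackadar and Kirchberg
\cite[Theorem 4.5]{BK2} proved that a separable $C^*$-algebra is strong NF
if and only if it is nuclear and inner quasi-diagonal. Like \cite{JOR}, we
rely on this theorem. The step we shorten is the proof of inner
quasi-diagonality.

Intertwining projections as in the next lemma are obtained from
multiplicative domains in the proof of \cite[Theorem 3.3]{JOR}. For general
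complete isometries, see Blecher and Hay \cite{BH}. Here we find them by
norming a single matrix for each block.

\begin{lemma}\label{L.int}
Let $\p:\T=\oplus_kM_{m(k),n(k)}\to\A$ be a complete isometry. Then there
are finite-rank projections $p,q\in\A^{**}$ such that $py=yq$ and
$\|py\|=\|y\|$ for all $y\in\p(\T)$.
\end{lemma}

\begin{proof}
Let $\A$ act on $H=\oplus_sH_s$ as in \S2. Fix a block $M_{m,n}$ of $\T$
with matrix units $e_{ij}$, and put $u_{ij}=\p(e_{ij})$. The matrix
$U=[u_{ij}]\in M_{m,n}(\A)$ has norm $\|[e_{ij}]\|=\sqrt{mn}$. Some pure
state of $M_n(\A)$ takes the value $mn$ at $U^*U$, and every irreducible
representation of $M_n(\A)$ is equivalent to some $(\pi_s)_n$. So there
are an index $s$ and a vector $\xi=(\xi_j)\in H_s^n$ with $\|\xi\|^2=n$ and
$\|U\xi\|^2=mn^2$. The vector $\eta=U\xi/n\in H_s^m$ satisfies
$\|\eta\|^2=m$ and $\langle U\xi,\eta\rangle=mn$. Hence
\[
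\sum_{i,j}\|u_{ij}\xi_j-\eta_i\|^2\le m\|\xi\|^2+n\|\eta\|^2-2mn=0 .
\]
Thus $u_{ij}\xi_j=\eta_i$, and in the same way $u_{ij}^*\eta_i=\xi_j$. It
follows that all the $\xi_j$ and $\eta_i$ have the same norm, which must
be $1$.

Let $f$ be a matrix unit of $\T$ outside the $j$th column of this block.
The column with entries $e_{1j}$ and $f$ has norm one. So
$\|u_{1j}\xi_j\|^2+\|\p(f)\xi_j\|^2\le1$, which gives $\p(f)\xi_j=0$.
Using rows instead, we get $\p(f)^*\eta_i=0$ whenever $f$ lies outside the
$i$th row of this block.

Do this for each block $k$. Let $V:\oplus_k\C^{n(k)}\to H$ and
$W:\oplus_k\C^{m(k)}\to H$ send the standard bases to the resulting
vectors $\xi^k_j$ and $\eta^k_i$. We have shown that
\[
\p(x)V=Wx,\qquad \p(x)^*W=Vx^*\qquad(x\in\T).
\]
Moreover,
$\langle\xi^k_j,\xi^{k'}_{j'}\rangle
=\langle\eta^k_1,u^k_{1j}\xi^{k'}_{j'}\rangle=\de_{kk'}\de_{jj'}$.
So $V$ is an isometry, and likewise $W$. Each of our vectors lies in a
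single $H_s$, so the finite-rank projections $p=WW^*$ and $q=VV^*$ belong
to $\prod_s\B(H_s)=z\A^{**}$. Both assertions now follow from
$p\p(x)=WxV^*=\p(x)q$.
\end{proof}

\begin{theorem}[{\cite[Theorems 1.1 and 2.3]{JOR}}]\label{T.rigid}
For a unital $C^*$-algebra $\A$, the following conditions are equivalent,
and they imply that $\A$ is nuclear and inner quasi-diagonal.
\begin{itemize}
\item[(i)] $\A$ is a strong NF algebra.
\item[(ii)] $\A$ is a rigid $\OL_{\infty,1^+}$ space.
\item[(iii)] $\A$ is a rigid rectangular $\OL_{\infty,1^+}$ space.
\item[(iv)] $\id_\A$ is a point-norm limit of finite-rank completely
contractive projections.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are trivial.
For (iii) $\Leftrightarrow$ (iv) we repeat the argument of
\cite[Proposition 2.1]{JOR}. The range of a completely contractive
projection on $\A$ is completely isometric to a ternary ring of operators
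\cite{Yo}, and the finite-dimensional ternary rings of operators are the
spaces $\T$ (see \cite{EOR}). So (iv) implies (iii). Conversely, $\T$ is
completely contractively complemented in a matrix algebra, so $\p^{-1}$
extends to a complete contraction $\psi:\A\to\T$. Then $\p\psi$ is a
projection with $\|\p\psi(a)-a\|\le2\,\mathrm{dist}(a,\p(\T))$. Thus (iii)
implies (iv), and also the approximation property \eqref{F.nuc}.

Assume (iii), and let $a_1=1,a_2,\dots,a_d\in\A$ and $\de>0$. Choose $\p$
with $\mathrm{dist}(a_i,\p(\T))<\de$ for all $i$. The projections of
Lemma \ref{L.int} satisfy
\[
\|pa_i-a_iq\|<2\de,\qquad \|pa_i\|>\|a_i\|-2\de .
\]
Taking $i=1$ gives $\|p-q\|<2\de$. Therefore
\[
\|[p,a_i]\|<2\de(1+\|a_i\|),\qquad
\|pa_ip\|\ge\|pa_i\|-\|[p,a_i]\|>\|a_i\|-2\de(2+\|a_i\|).
\]
So $\A$ is inner quasi-diagonal. If $\A$ is separable, (i) now follows from
the theorem of Blackadar and Kirchberg.

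In general, a given finite subset of $\A$ lies in a separable unital
$C^*$-subalgebra $\A_1$. Given $\A_t$, choose countably many spaces
$\p(\T)$ which approximate all finite subsets of $\A_t$ arbitrarily well,
and let $\A_{t+1}$ be the $C^*$-algebra they generate together with $\A_t$.
The closure of $\bigcup_t\A_t$ is separable and satisfies (iii), so it is
strong NF. As the finite subset was arbitrary, $\A$ satisfies (i).
\end{proof}

\section{Remarks and questions}

The constant in Lemma \ref{L.norm} is sharp. In $M_2$, take
\[
e=w=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
y=\frac13\begin{bmatrix}-1&\sqrt8\\ \sqrt8&1\end{bmatrix}.
\]
Then $y$ is unitary, and $y+e(w-y)e$ has eigenvalues $5/3$ and $-1/3$.
This does not show that the constant in Theorem \ref{T.main} is sharp.
Combining that theorem with \cite[Theorem 3.4]{JOR}, we obtain
\[
\Bigl(\frac{1+\sqrt5}2\Bigr)^{1/2}\le\OL_\infty(\A)\le\frac53
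\]
for every unital nuclear $C^*$-algebra $\A$ which is not stably finite,
such as the Toeplitz algebra or a Cuntz algebra. Eckhardt \cite{Eck} has
shown that $\OL_\infty(\A)>1$ can occur even when $\A$ is nuclear and
quasi-diagonal.

\begin{question}
What is the supremum of $\OL_\infty(\A)$ over all nuclear $C^*$-algebras?
\end{question}

\end{document}
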